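# Resolution with Symmetry Rule applied to All Tractable Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reach of Krishnamurthy's local symmetry rule on constraint satisfaction problems. For every finite template with a weak near-unanimity polymorphism, all unsatisfiable instances have polynomial length refutations in resolution with this rule (SR-II). This is the entire tractable side of the Bulatov–Zhuk dichotomy. Schweitzer and Seebach had proved such a bound for linear equations over prime fields.

The proof rests on a structure theorem. An unsatisfiable instance that is sufficiently consistent and has no proper retraction is preserved by a cancellative operation. Its subinstances are therefore highly symmetric, even when the template has no symmetries.

Among classes of templates closed under pp-constructions, the result is unconditionally best possible. For the global symmetry rule the corresponding boundary is bounded width, as for plain resolution.

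## 1 Introduction

Resolution needs exponentially many steps on some very simple formulas, among them systems of parity constraints [15]. Krishnamurthy [10] proposed to strengthen it by allowing a derived clause to be replaced by a symmetric image. The *global* rule admits symmetries of the whole formula. The *local* rule admits any renaming that maps the clauses used so far back into the formula. The resulting systems are SR-I and SR-II, or SRC-I and SRC-II if renamings may negate variables [16].

Schweitzer and Seebach [13] showed that the local rule gives polynomial length refutations of linear systems of bounded width over a fixed prime field. Their symmetries are translations by solutions of homogeneous subsystems, so the argument depends on a group acting on the values.

Linear equations are one example of a constraint satisfaction problem $\mathrm{CSP}(\mathbb A)$ over a finite template $\mathbb A$. Bulatov [4] and Zhuk [17] proved that $\mathrm{CSP}(\mathbb A)$ is in P if $\mathbb A$ has a weak near-unanimity (WNU) polymorphism. Otherwise it is NP-complete [5, 12]. A general tractable template interleaves linear algebra with propagation, and no group need act on its values. It is natural to ask how much of this class the symmetry rule can handle.

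### 1.1 Contribution

We show that it handles all of it.

**Theorem 1.** *Let $\mathbb A$ be a finite template with a WNU polymorphism, and let $h$ be the largest number of tuples missing from one of its relations. Every unsatisfiable instance of $\mathrm{CSP}(\mathbb A)$ with $n$ variables and $m$ constraints has, in the direct CNF encoding, an SR-II refutation of length $O(n^h(n+m))$.*

Unless NP = coNP, no proof system is polynomially bounded on any of the remaining templates. Under this assumption, a finite template has short refutations in some proof system if and only if it has them in SR-II.

The refutations only use renamings that permute the values of each variable. They repeat two operations that shrink the domains. The first is a retraction, which the symmetry rule can undo at constant cost per value. The second removes values by recursive refutations of simpler instances. Our main technical result, Theorem 13, says that when neither operation applies, the WNU operation has become cancellative. A stabilizer chain argument then completes the refutation.

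We also locate the boundaries of both symmetry rules without any complexity assumption. Here *exponential* means at least $2^{N^\varepsilon}$ for some $\varepsilon>0$ and infinitely many instances, where $N$ is the instance size.

**Theorem 2.** *Let $\mathbb A$ be a finite template and let $\mathcal C$ be the class of finite templates pp-constructible from $\mathbb A$.*

*(a) If $\mathbb A$ has a WNU polymorphism, every member of $\mathcal C$ has polynomial length SR-II refutations. Otherwise some member requires exponential length in SRC-II.*

*(b) If $\mathbb A$ has bounded width, every member of $\mathcal C$ has polynomial length resolution refutations. Otherwise some member requires exponential length in SRC-I.*

**Structure of the paper.** Section 3 introduces a convenient form of SR-II derivations and refutes cancellative instances. Section 4 proves the structure theorem and Theorem 1. Section 5 proves Theorem 2.

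### 1.2 Related Work

Atserias and Ochremiak [2] showed that resolution and bounded-depth Frege are efficient exactly on the templates of bounded width, and raised the question of natural proof systems that go further. Figure 1 compares their result with ours.

| calculus | polynomial on all of $\mathcal C$ if and only if | reference |
|---|---|---|
| resolution | $\mathbb A$ has bounded width | [2] |
| SR-I, SRC-I | $\mathbb A$ has bounded width | Theorem 2 |
| SR-II, SRC-II | $\mathbb A$ has a WNU polymorphism | Theorems 1 and 2 |

*Figure 1: The reach of the calculi on the class $\mathcal C$ of Theorem 2.*

Gaysin obtained short proofs for all tractable templates in the quantified propositional calculus [8], and in extended Frege for Mal'tsev and generalized majority-minority templates [9]. Extended Frege simulates the symmetry rules [16], so Theorem 1 also applies to it.

Exponential lower bounds for the local rule are due to Arai and Urquhart [1] and Szeider [14]. Section 5 adapts their idea of destroying symmetries by padding, which Gaevoy [7] also uses.

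**Connection to the dichotomy proofs.** We rely on Zhuk's theorem on crucial instances [18], and our tests for removing values are modelled on his algorithm [17]. That algorithm also restricts domains to absorbing subsets. Such a step preserves satisfiability, but it is not an inference that we can replay in SR-II. We use retractions instead. Building retractions from solutions of a relaxed instance is an idea of Maróti [11], which is also central in [4]. The final step follows the subgroup tower method of Furst, Hopcroft and Luks [6] and extends the symmetry argument of [13].

The unconditional lower bounds in Theorem 2 concern some member of $\mathcal C$. We leave open whether every individual template without a WNU polymorphism is unconditionally hard for SRC-II.

## 2 Preliminaries

### 2.1 Resolution and the Symmetry Rule

Clauses are sets of literals. A *renaming* is a bijection of the literals that commutes with negation.

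**Definition 3.** An SRC-II *derivation* from a CNF formula $F$ is a sequence of clauses $C$, each with a *history* $H(C)\subseteq F$ and each obtained in one of three ways.

- $C\in F$, and $H(C)=\{C\}$.
- $C=(C_1\setminus\{\ell\})\cup(C_2\setminus\{\neg\ell\})$ for earlier clauses $C_1\ni\ell$ and $C_2\ni\neg\ell$, and $H(C)=H(C_1)\cup H(C_2)$.
- $C=\sigma(C_0)$ for an earlier clause $C_0$ and a renaming $\sigma$ with $\sigma(H(C_0))\subseteq F$, and $H(C)=H(C_0)\cup\sigma(H(C_0))$.

A *refutation* derives the empty clause. Requiring $\sigma(F)=F$ gives SRC-I. Requiring that $\sigma$ negates no variable gives SR-II and SR-I.

Recording only $\sigma(H(C_0))$ in the third case gives a more permissive rule, which we call the rule with *short histories*. The upper bound is proved for Definition 3, and the lower bound holds even with short histories.

### 2.2 Encoding Constraint Satisfaction Problems

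An *instance* $I$ has a set $X$ of $n$ variables, nonempty finite domains $D_x$, and constraints $(S,R)$ with $\emptyset\ne S\subseteq X$ and $R\subseteq\prod_{x\in S}D_x$. The tuples on the *scope* $S$ that are not in $R$ are the *conflicts* of the constraint. We regard them as partial assignments. The *rank* $\operatorname{rk}I$ is the largest number of conflicts of a single constraint, or $0$ if there is no constraint.

**Definition 4.** The *direct encoding* $F(I)$ has propositional variables $\xi_{x,a}$ for $a\in D_x$ and the clauses

$$\bigvee_{a\in D_x}\xi_{x,a},\qquad \neg\xi_{x,a}\vee\neg\xi_{x,b}\quad(a\ne b),\qquad \bigvee_{x\in S}\neg\xi_{x,t(x)}\quad(t\text{ a conflict with scope }S).$$

We call them *domain*, *uniqueness* and *conflict* clauses. The variables $\xi_{x,a}$ with a fixed $x$ form a *row*.

This is the encoding of [2]. The encoding of linear equations in [13] omits the uniqueness clauses, whereas our refutations use them.

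A *template* $\mathbb A$ is a finite set $A$ with finitely many relations. An instance of $\mathrm{CSP}(\mathbb A)$ has $D_x=A$, and its constraints apply these relations to tuples of variables. A constraint with repeated variables is read as a relation on its distinct variables. Throughout, $d$ bounds the domain sizes and $r$ bounds the arities. Constants in $O(\cdot)$ depend only on $d$ and $r$.

A *box* $E$ assigns to every variable a *side* $E_x\subseteq D_x$. Boxes are compared side by side, and a box is *empty* if one of its sides is. The full box is $D$. The box $E[x{=}a]$ arises by replacing $E_x$ with $E_x\cap\{a\}$. For nonempty $E$, the instance $I|_E$ has domains $E_x$ and the restricted relations.

A nonempty box $E$ is *consistent* if, for every constraint $(S,R)$ and every $x\in S$, the tuples of $R$ inside $E$ project onto $E_x$. The instance is *1-consistent* if $D$ is consistent. Let $\operatorname{ac}(E)$ be the largest consistent box inside $E$, or an empty box if there is none. It is computed by repeatedly replacing a side with such a projection. We put

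$$E^{x,a}=\operatorname{ac}(D[x{=}a]).$$

### 2.3 Taylor Instances

An operation $w$ of arity $k\ge3$ is a *WNU operation* if
$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).$$
It is *idempotent* if $w(x,\dots,x)=x$. A *polymorphism* of a template is an operation that preserves all its relations.

We call $I$ a *Taylor instance* if its domains carry idempotent WNU operations $w_x$ of a common arity $k$ which, applied coordinatewise, preserve all its constraints. Terms, homomorphisms, subuniverses and invariant relations refer to this operation $w$. If the sides of $E$ are subuniverses, so are those of $\operatorname{ac}(E)$.

By [12, Lemma 4.7], applied to the product of the domains, we may replace $w$ by a term that is a *special* WNU operation:
$$w(x,\dots,x,w(x,\dots,x,y))=w(x,\dots,x,y).$$
We always do so, since [18] assumes it.

For a prime $p$ dividing $k-1$, let $\mathbf Z_p$ be $\mathbb Z/p\mathbb Z$ with the operation $x_1+\dots+x_k$. Terms act on $\mathbf Z_p$ as linear forms whose coefficients sum to $1$. Its nonempty subuniverses are the singletons and the whole set.

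A *weakening* $K$ of $I$ has the same variables and domains as $I$. Each of its constraints $(S',R')$ is invariant and has a *parent* $(S,R)$ in $I$ such that $S'\subseteq S$ and $R'$ contains the projection of $R$. When we speak of the conflicts, the rank or a refutation of $K$, we read $(S',R')$ as a constraint on $S$ that ignores $S\setminus S'$. Thus every conflict of $K$ is a conflict of $I$.

### 2.4 Crucial Instances

We recall notions from [18]. They refer to the variables that occur in constraints.

A *path* is a sequence of variables in which consecutive ones lie in a specified common constraint. It *connects* a value of its first variable to a value of its last if intermediate values can be chosen so that consecutive values occur together in a tuple of the specified constraint. An instance is

- *cycle-consistent* if it is 1-consistent and every closed path at a variable $x$ connects every $a\in D_x$ to itself;
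- *linked* if any two values of the same variable are connected by some path;
- *fragmented* if its variables split into two nonempty parts with every scope inside one part;
- *irreducible* if every instance made of projections of its constraints is fragmented, is linked, or has a *subdirect* solution set, meaning that every value of every variable occurs in a solution.

An instance is *crucial* in a nonempty box $E$ if it has no solution in $E$, no constraint has a dummy variable, and replacing any one constraint by all strictly weaker invariant constraints creates a solution in $E$. Every instance without a solution in $E$ has a weakening that is crucial in $E$. To obtain it, drop dummy variables and make such replacements as long as no solution appears.

An *expanded covering* of $K$ is an instance with invariant constraints and a map $\pi$ from its variables to those of $K$ such that $D_z=D_{\pi(z)}$ as algebras. Each of its constraints must be of one of two kinds. Either $\pi$ is injective on the scope and turns the constraint into a weakening of a constraint of $K$, or $\pi$ is constant on the scope and the relation contains all constant tuples.

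A subuniverse $B'$ *absorbs* a subuniverse $B\supseteq B'$ if some term $f$ satisfies $f(B',\dots,B',B,B',\dots,B')\subseteq B'$ for every position of $B$.

Zhuk also defines *connected* instances, and a relation $B\lll D_x$ for nonempty subuniverses $B$. A connected instance is not fragmented, and $D_x\lll D_x$ always holds. Beyond this we need only the following properties.

**Theorem 5 (Zhuk [18]).** *Let $K$ be a Taylor instance.*

*(Z1) If $B\lll D_x$ and $|B|>1$, then $B$ is absorbed by a proper subset $B'\lll D_x$, or $B$ is a disjoint union of at least two sets $B_i\lll D_x$.*

*(Z2) Let $R\subseteq\prod_{y\in S}D_y$ be invariant and project onto every $D_y$. Let $E_y\lll D_y$ for all $y\in S$. Then the projection of $R\cap\prod_y E_y$ to any $x\in S$ is empty or is $\lll D_x$.*

*(Z3) Let $K$ be cycle-consistent, linked and connected. Let $(S,R)$ be a constraint and $x\in S$. Write the tuples of $R$ as $(a,u)$ with $a\in D_x$, and put*
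$$\theta=\{(a,a'):(a,u),(a',u)\in R\text{ for some }u\}.$$
*Then $\theta$ is a congruence, and $(a',u)\in R$ and $(a,a')\in\theta$ imply $(a,u)\in R$. Moreover, for some prime $p\mid k-1$ there is an invariant relation $\zeta\subseteq D_x\times D_x\times\mathbf Z_p$ whose projection to the first two coordinates properly contains $\theta$, such that every $(a,a',c)\in\zeta$ has $(a,a')\in\theta$ if and only if $c=0$.*

*(Z4) Let $K$ be cycle-consistent and irreducible. Let $E$ be a consistent box with $E_x\lll D_x$ for all $x$, and let $K$ be crucial in $E$. Then $K$ is connected, or some expanded covering of $K$ has a linked connected subinstance whose solution set is not subdirect.*

Statement (Z1) is the ubiquity lemma of [18, Section 2]. Its binary absorbing and central cases give the first alternative, and the blocks of a linear or PC congruence give the second. Statement (Z2) is the propagation of $\lll$ through relations, from the same section. Statement (Z3) spells out the result of [18, Section 3] that the constraints of such an instance are rectangular and induce perfect linear congruences. Statement (Z4) is part of [18, Theorem 41].

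## 3 Quadratic-sized Refutations for Cancellative Instances

### 3.1 Box Derivations

To keep track of histories we work with boxes in place of clauses. A *claim* is a pair $(\Phi,E)$ of a set of conflicts and a box. It asserts that every assignment in $E$ extends a member of $\Phi$. A *value permutation* $\sigma=(\sigma_x)_{x\in X}$ consists of a permutation of each domain. It acts on tuples and on boxes.

**Definition 6.** A *box derivation* for $I$ is a sequence of claims $(\Phi,E)$, each justified by one of the following rules.

- **(A)** Some $t\in\Phi$ satisfies $E_x=\{t(x)\}$ for all $x$ in its scope.
- **(B)** There is a variable $x$ such that, for every $a\in E_x$, some earlier claim $(\Phi',E')$ has $\Phi'\subseteq\Phi$ and $E[x{=}a]\subseteq E'$.
- **(S)** There are an earlier claim $(\Phi,E')$ and a value permutation $\sigma$ with $\sigma(\Phi)=\Phi$ and $E=\sigma(E')$.

A box is *refuted* once it occurs in a claim. Let $\beta(I)$ be the least length of a box derivation that refutes $D$.

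Rule (B) includes enlarging $\Phi$, shrinking $E$, and refuting an empty box.

We will often use the following observation. Suppose $J$ has domains $E_x\subseteq D_x$ and all its conflicts are conflicts of $I$. Then a box derivation for $J$ is also one for $I$, because value permutations extend by the identity. So $E$ can be refuted for $I$ with $\beta(J)$ claims.

**Lemma 7.** *A box derivation of length $s$ that refutes $D$ yields an SR-II refutation of $F(I)$ of length $O(s)$. If it avoids (S), it yields a resolution refutation of length $O(s)$.*

*Proof.* Put $N(E)=\{\xi_{x,a}:a\in D_x\setminus E_x\}$, so that $N(D)$ is the empty clause. For each claim $(\Phi,E)$ we derive a subclause of $N(E)$ in $O(1)$ steps. Its history will consist of domain clauses, uniqueness clauses, and conflict clauses of members of $\Phi$.

For (A), resolve the clause of $t$ with the domain clauses of its variables.

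For (B), we have for each $a\in E_x$ a subclause of $N(E)\cup\{\xi_{x,b}:b\in E_x\setminus\{a\}\}$. Resolving with the uniqueness clauses $\neg\xi_{x,a}\vee\neg\xi_{x,b}$ gives a subclause of $N(E)\cup\{\neg\xi_{x,a}\}$. If one of these clauses lacks $\neg\xi_{x,a}$, we are done. Otherwise resolve all of them with the domain clause of $x$.

For (S), apply the local rule with the renaming $\xi_{x,a}\mapsto\xi_{x,\sigma_x(a)}$. It permutes the clauses allowed in the history and maps $N(E')$ to $N(E)$. ∎

**Lemma 8.** *If $\operatorname{ac}(E)$ is empty or has been refuted, then $E$ can be refuted with $O(n)$ further claims.*

*Proof.* We get from $E$ to $\operatorname{ac}(E)$, or to an empty box, by deleting at most $dn$ values one at a time. We undo the deletions in reverse order. Suppose $a$ was deleted from the side $G_x$ of a box $G$ because no tuple of a constraint $(S,R)$ inside $G$ has $a$ at $x$. Branching on the variables of $S$ reduces $G[x{=}a]$ to at most $d^r$ applications of (A). Then (B) on $x$ refutes $G$. ∎

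### 3.2 Local Symmetry from Cancellation

A Taylor instance is *cancellative* if every $w_x$ is injective in each argument when the other arguments are fixed.

**Theorem 9.** *An unsatisfiable cancellative instance with $m$ constraints has $\beta(I)=O(nm)$.*

*Proof.* Let $I_j$ consist of the first $j$ constraints and let $\Phi_j$ be its set of conflicts. Let $A_j$ be the group of value permutations that preserve each of these $j$ relations.

The group $A_j$ is transitive on the solutions of $I_j$. Indeed, let $s,s'$ be solutions. The map $u\mapsto w(s,u,s,\dots,s)$ is injective on the finite set of solutions, so some solution $u$ is sent to $s'$. Then
$$\sigma_x(c)=w_x(c,u(x),s(x),\dots,s(x))$$
defines an element of $A_j$ with $\sigma(s)=s'$.

For $j\ge1$, let $G_j$ be the subgroup of $A_{j-1}$ that fixes all values of the variables in the $j$-th scope. It has index at most $(d!)^r$ in $A_{j-1}$, and it preserves $\Phi_j$.

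Order the variables as $x_1,\dots,x_n$. A *prefix* of length $i$ is an assignment to $x_1,\dots,x_i$, viewed as a box. It is *$j$-alive* if it extends to a solution of $I_j$. Let $P_j$ be the set of prefixes that are not $j$-alive but whose proper prefixes are all $(j-1)$-alive. This set is invariant under $G_j$.

The $(j-1)$-alive prefixes of a given length form at most one $A_{j-1}$-orbit, and hence at most $(d!)^r$ orbits under $G_j$. So $P_j$ has at most $d(d!)^r$ orbits under $G_j$ in each length.

We derive $(\Phi_j,q)$ for one representative $q$ of each orbit, by increasing $j$ and then by decreasing length. Any other member of the orbit is afterwards available by one application of (S). There are three cases.

1. The prefix $q$ is not $(j-1)$-alive. Then $j\ge2$ and $q\in P_{j-1}$. Obtain $(\Phi_{j-1},q)$ by (S) and enlarge the set of conflicts.
2. The prefix $q$ is $(j-1)$-alive and has length $n$. Then it violates the $j$-th constraint, and (A) applies.
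3. The prefix $q$ is $(j-1)$-alive and shorter than $n$. Then its extensions by one value lie in $P_j$. Obtain their claims by (S) and apply (B).

Each of the $O(nm)$ representatives costs $O(1)$ claims. The empty prefix, whose box is $D$, belongs to $P_m$. ∎

## 4 Polynomial-sized Refutations for Tractable Templates

### 4.1 Retractions

An *endomorphism* of $I$ is a family of maps $e_x:D_x\to D_x$ that sends every constraint relation into itself. It is a *retraction* if $e_x\circ e_x=e_x$ for all $x$. We call $I$ a *core* if all its endomorphisms are value permutations. An instance that is not a core has a retraction onto a box $E\ne D$, namely a suitable power of a non-bijective endomorphism.

A retraction need not be a symmetry of $F(I)$. However, there is a subformula in which values with the same image are interchangeable.

**Lemma 10.** *Let $e$ be a retraction of an unsatisfiable instance $I$ onto the box $E$. Then*
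$$\beta(I)\le\beta(I|_E)+1+2\sum_x|D_x\setminus E_x|.$$
*If $I$ is a Taylor instance, so is $I|_E$.*

*Proof.* Let $\Phi$ contain, for every constraint $(S,R)$, all tuples $t$ on $S$ with $e(t)\notin R$. These are conflicts of $I$, and they include the conflicts of $I|_E$. Hence $(\Phi,E)$ has a derivation of length $\beta(I|_E)+1$.

Suppose $(\Phi,G)$ has been derived, where $G\supseteq E$, and let $a\in D_x\setminus G_x$. Let $\tau$ exchange $a$ and $e_x(a)$ at $x$ and fix everything else. Since $e\circ\tau=e$, we have $\tau(\Phi)=\Phi$, and (S) gives $(\Phi,\tau(G))$. The box $\tau(G)$ contains $a$ at $x$ and agrees with $G$ at all other variables. So (B) on $x$ adds $a$ to $G_x$. Repeating this reaches $D$.

Finally, the operations $e_x\circ w_x$ are idempotent WNU operations on the sets $E_x$, and they preserve the restricted relations. ∎

### 4.2 Removing Values

**Definition 11.** Let $I$ be an unsatisfiable Taylor instance. A weakening $K$ of $I$ is *simple* if

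- $\operatorname{rk}K<\operatorname{rk}I$, or
- $I$ is 1-consistent and $K$ is neither fragmented nor linked.

The instance $I$ is *tight* if every simple weakening has a solution in $E^{x,a}$, for all $x$ and all $a\in D_x$. The boxes $E^{x,a}$ are computed in $I$.

The weakening without constraints is simple. So in a tight instance all boxes $E^{x,a}$ are nonempty, and the instance is 1-consistent.

Fix the variable set $X$ and a collection of $m$ scopes. Let $T(h)$ be the maximum of $\beta$ over all unsatisfiable Taylor instances of rank at most $h$ that use these scopes and have domains of size at most $d$. After deleting repetitions, such an instance has at most $2^{d^r}m=O(m)$ constraints. Instances of rank $0$ are satisfiable, so we put $T(0)=0$.

**Lemma 12.** *Let $I$ be such an instance, of rank $h$ and not tight. Then there are a variable $x$ and a possibly empty subuniverse $U\subsetneq D_x$ such that, for each $a\in D_x\setminus U$, the box $D[x{=}a]$ can be refuted with $O(T(h-1)+n)$ claims.*

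*Proof.* Choose a simple weakening $K$ and a variable $x$ at which tightness fails. Put
$$U=\{a\in D_x:K\text{ has a solution in }E^{x,a}\}.$$
Let $a_1,\dots,a_k\in U$, with solutions $s_i$ in $E^{x,a_i}$. Applying $w$ side by side to these $k$ boxes gives a consistent box whose side at $x$ is $\{w(a_1,\dots,a_k)\}$. This box lies in $E^{x,w(a_1,\dots,a_k)}$ and contains the solution $w(s_1,\dots,s_k)$ of $K$. Thus $U$ is a subuniverse.

Let $a\notin U$ and $E=E^{x,a}$. By Lemma 8 it suffices to refute $E$, and we may assume it is nonempty. Then $K|_E$ is an unsatisfiable Taylor instance. If $\operatorname{rk}K<h$, at most $T(h-1)$ claims refute $E$.

Otherwise $I$ is 1-consistent and $K$ is neither fragmented nor linked. Consider the graph on the pairs $(z,c)$, where $z$ occurs in $K$ and $c\in D_z$. Two pairs are adjacent if they occur together in a tuple of a constraint of $K$. Since $K$ is 1-consistent and not fragmented, every component meets every domain. Since $K$ is not linked, there are at least two components.

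Fix a variable $y$ occurring in $K$. For $b\in E_y$ put $E'=\operatorname{ac}(E[y{=}b])$, and suppose $E'$ is nonempty. It is consistent for $K$, and $E'_y=\{b\}$. Following paths to $y$ shows that all its values, at variables occurring in $K$, lie in the component of $(y,b)$.

A unary constraint of $K$ has no conflicts. Every other constraint of $K$ has a conflict whose entries lie in different components, and this conflict is not inside $E'$. Hence $\operatorname{rk}(K|_{E'})<h$, and at most $T(h-1)$ claims refute $E'$. Lemma 8 now refutes $E[y{=}b]$ for each $b$, and (B) on $y$ refutes $E$. ∎

### 4.3 Tight Cores

We now describe the instances to which neither Lemma 10 nor Lemma 12 applies.

**Theorem 13.** *Every unsatisfiable Taylor instance that is tight and a core is cancellative.*

Call an invariant constraint $(S,R)$ *affine* if there are an invariant relation $R^+\supsetneq R$ on $S$, a prime $p\mid k-1$ and a homomorphism $\delta:R^+\to\mathbf Z_p$ with $R=\delta^{-1}(0)$. An affine constraint remains affine when dummy variables are added.

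The plan is to relax all affine constraints at once. We show that the relaxed instance has many solutions, and that these solutions give endomorphisms of the original instance.

**Lemma 14.** *All constraints of a cycle-consistent, linked and connected Taylor instance are affine.*

*Proof.* Take a constraint $(S,R)$, a variable $x\in S$, and $\theta,\zeta,p$ as in (Z3). The relation
$$Q=\{(a,u,c):\ (a',u)\in R\text{ and }(a,a',c)\in\zeta\text{ for some }a'\}$$
is invariant. Let $R^+$ be its projection forgetting $c$. For $(a,u)\in R^+$, let $Q_{a,u}$ be the set of corresponding values $c$. By idempotence it is a subuniverse of $\mathbf Z_p$.

If $(a,u)\in R$, then $a'=a$ is a witness, and every witness is $\theta$-related to $a$. So $(a,u)\in R^+$ and $Q_{a,u}=\{0\}$. Conversely, if $0\in Q_{a,u}$, then some witness is $\theta$-related to $a$, and $(a,u)\in R$ by (Z3).

Thus $Q_{a,u}$ is never all of $\mathbf Z_p$, so it is a singleton. Hence $Q$ is the graph of a homomorphism $\delta:R^+\to\mathbf Z_p$ with zero set $R$.

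Finally, choose $(a,a',c)\in\zeta$ with $c\ne0$. By 1-consistency there is $u$ with $(a',u)\in R$. Then $(a,u)\in R^+\setminus R$. ∎

**Lemma 15.** *Let $I$ be tight and let $K$ be a weakening of $I$. Then $K$ is irreducible. Moreover, $K$ and all subinstances of its expanded coverings are cycle-consistent.*

*Proof.* An instance made of projections of constraints of $K$ is a weakening of $I$. If it is neither fragmented nor linked, it is simple, and tightness makes its solution set subdirect. So $K$ is irreducible.

Let $J$ be a subinstance of an expanded covering of $K$ with map $\pi$. This includes the case $J=K$. Let $z$ be a variable of $J$ and $a\in D_z$. Give each variable $z'$ of $J$ the side of $E^{\pi(z),a}$ at $\pi(z')$. The resulting box is consistent for both kinds of constraints of $J$, and its side at $z$ is $\{a\}$. Since $z$ and $a$ were arbitrary, $J$ is 1-consistent. We can follow any closed path at $z$ inside this box, starting from $a$, and we necessarily return to $a$. ∎

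For the rest of this subsection, $I$ is tight. Let $I^+$ arise from $I$ by replacing every affine constraint $(S,R)$ with a corresponding constraint $(S,R^+)$.

**Lemma 16.** *If $\{a\}\lll D_x$, then $I^+$ has a solution with value $a$ at $x$.*

*Proof.* We first observe:

> (∗) A weakening $K$ of $I^+$ whose constraints are all affine is a simple weakening of $I$.

To see this, write a constraint of $K$ as $(S,R')$, on the scope of the constraint $(S,R)$ of $I$ from which it descends. If $R$ is affine, then $R'\supseteq R^+\supsetneq R$. If $R$ is not affine, then $R'\supseteq R$ and $R'\ne R$, because $R'$ is affine. In both cases $R'$ has fewer conflicts than $R$. Thus $\operatorname{rk}K<\operatorname{rk}I$.

Let $E=E^{x,a}$, which is nonempty. Applying (Z2) at each step of its computation gives $E_y\lll D_y$ for all $y$. Suppose $I^+$ has no solution in $E$. Choose a weakening $K_0$ of $I^+$ that is crucial in $E$. The box $E$ is consistent for $K_0$. By Lemma 15 we may apply (Z4), which leaves two cases.

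*Case 1: $K_0$ is connected.* Then it is not fragmented. If it is not linked, it is simple by definition. If it is linked, it is simple by Lemma 14 and (∗). In either case tightness gives a solution of $K_0$ in $E$, a contradiction.

*Case 2: an expanded covering of $K_0$, with map $\pi$, has a linked connected subinstance $J$ whose solution set is not subdirect.* By Lemmas 15 and 14, all constraints of $J$ are affine. Let $K$ consist of the $\pi$-images of those constraints of $J$ that are of the first kind. Then $K$ is a weakening of $I^+$ with only affine constraints. By (∗) and tightness, every value of every variable in $X$ occurs in a solution of $K$.

If $s$ solves $K$, then $s\circ\pi$ solves $J$, because constraints of the second kind contain all constant tuples. So the solution set of $J$ is subdirect, a contradiction. ∎

*Proof of Theorem 13.* Call a term $t(z,y_1,\dots,y_q)$ *neutral* if it acts as the projection to $z$ on $\mathbf Z_p$ for every prime $p\mid k-1$. Let $P_x$ be the set of values that solutions of $I^+$ take at $x$.

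*Step 1. If $t$ is neutral and $b_1,\dots,b_q\in P_x$, then $c\mapsto t(c,b_1,\dots,b_q)$ is a permutation of $D_x$.*

Choose solutions $s_i$ of $I^+$ with $s_i(x)=b_i$. For every variable $y$ define
$$e_y(c)=t(c,s_1(y),\dots,s_q(y)).$$
We check that $e$ is an endomorphism of $I$. Let $(S,R)$ be a constraint and $u\in R$. If $R$ is not affine, all $s_i|_S$ lie in $R$, so $e(u)\in R$. If $R$ is affine, then $u$ and all $s_i|_S$ lie in $R^+$. So $e(u)\in R^+$ and
$$\delta(e(u))=t\bigl(\delta(u),\delta(s_1|_S),\dots,\delta(s_q|_S)\bigr)=\delta(u)=0.$$
Again $e(u)\in R$. Since $I$ is a core, $e_x$ is a permutation.

*Step 2. $P_x=D_x$.*

We show by induction on $|B|$ that every $B\lll D_x$ is contained in $P_x$. Singletons are covered by Lemma 16. For larger $B$ apply (Z1). If $B$ is a union of smaller sets $B_i\lll D_x$, the induction hypothesis suffices.

Suppose instead that a proper subset $B'\lll D_x$ absorbs $B$ by a term $f$ of arity $q$. By induction $B'\subseteq P_x$. Composing $w$ with itself gives a term $W$ of arity at least $q$ that acts as the sum of its arguments on each $\mathbf Z_p$. Put
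$$g(z,y)=W\bigl(f(z,y,\dots,y),\,f(y,z,y,\dots,y),\,\dots,\,f(y,\dots,y,z),\,y,\dots,y\bigr).$$
On $\mathbf Z_p$, the coefficient of $z$ in $g$ is the sum of the coefficients of $f$, which is $1$. By idempotence the coefficient of $y$ is $0$. So $g$ is neutral.

For $b\in B'$, absorption shows that $c\mapsto g(c,b)$ maps $B$ into the smaller set $B'$. This contradicts Step 1, so this case does not occur. Taking $B=D_x$ completes the step.

*Step 3. Cancellation.*

Fix an argument position of $w$. Let $t$ be the term obtained by iterating $w$ exactly $k-1$ times in this position, with the same variables $y_1,\dots,y_{k-1}$ in the other positions each time. On $\mathbf Z_p$ it equals
$$z+(k-1)(y_1+\dots+y_{k-1})=z,$$
so it is neutral. By Steps 1 and 2, every map $D_x\to D_x$ obtained from $w_x$ by fixing the other arguments has a power that is a permutation. Hence it is itself a permutation. ∎

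### 4.4 The Recursion

*Proof of Theorem 1.* We first bound $T(h)$. Start with an unsatisfiable Taylor instance of rank at most $h$, and repeatedly apply the first of the following cases that fits.

1. The rank is less than $h$. Finish with at most $T(h-1)$ claims.
2. The instance is not a core. Pass to a proper retract. By Lemma 10 this costs $O(1)$ claims per deleted value.
3. The instance is not tight. Take $x$ and $U$ from Lemma 12 and replace $D_x$ by $U$, or finish if $U$ is empty. Refuting the deleted values and applying (B) on $x$ costs $O(T(h-1)+n)$ claims.
4. The instance is a tight core. By Theorems 13 and 9, finish with $O(nm)$ claims.

Cases 2 and 3 produce an unsatisfiable Taylor instance, do not increase the rank, and delete at least one value. So they occur at most $dn$ times. Therefore
$$T(h)=O\bigl(n\,T(h-1)+n(n+m)\bigr).$$
Since $T(0)=0$ and $h\le d^r$, this gives $T(h)=O(n^h(n+m))$.

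Now let $I$ be an unsatisfiable instance of $\mathrm{CSP}(\mathbb A)$. Its rank is at most $h$. Let $e$ be a retraction of $\mathbb A$ onto a retract $\mathbb B$ of minimum size, so that every endomorphism of $\mathbb B$ is an automorphism. If $v$ is a WNU polymorphism of $\mathbb A$, then $e\circ v$ restricts to one of $\mathbb B$. Its diagonal $b\mapsto e(v(b,\dots,b))$ is an automorphism of $\mathbb B$. Composing with the inverse of this automorphism makes the polymorphism idempotent.

Thus applying $e$ at every variable retracts $I$ onto a Taylor instance. Lemma 10 gives $\beta(I)\le T(h)+O(n)$, and Lemma 7 gives the required SR-II refutation. ∎

## 5 Exponential Lower Bounds

We use the following known facts. A template is *pp-constructible* from $\mathbb A$ if it is homomorphically equivalent to a primitive positive power of $\mathbb A$ [3]. Having a WNU polymorphism and having bounded width are both preserved by pp-constructions. A template without a WNU polymorphism pp-constructs every finite template [3, 5, 12]. Templates of bounded width have polynomial length resolution refutations, and all others require exponential length [2].

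Together with Theorem 1, these facts reduce Theorem 2(a) to Lemma 17 and Theorem 2(b) to Lemma 18.

### 5.1 The Local Rule

**Lemma 17.** *Some Boolean template has unsatisfiable instances with $O(n)$ variables and constraints that require SRC-II refutations of length $2^{\Omega(n)}$, even with short histories.*

*Proof.* Urquhart [15] gives unsatisfiable CNF formulas with $O(n)$ clauses, bounded width and bounded occurrences that require resolution length $2^{\Omega(n)}$. Replace each occurrence of a literal $\ell$ by a new variable $y$ and add the clause $\neg y\vee\ell$. In the resulting formula $\Psi$, distinct clauses share at most one variable. Substituting $\ell$ for $y$ shows that $\Psi$ is still hard.

Add private positive *padding* variables to the clauses of $\Psi$. Do this so that all widths are at least $3$, and clauses at distance one or two in the intersection graph have different widths. This graph has bounded degree, so bounded widths suffice. Add the unit clause $\neg z$ for each padding variable $z$.

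Regard every clause as a constraint with one conflict. Only finitely many relations occur, and they form our template. Let $F$ be the direct encoding. Call the conflict clauses of the padded clauses *long*. Every other clause of $F$ has width at most $2$ and lies in a single row.

Let $\rho$ substitute $x$ for $\xi_{x,1}$ and $\neg x$ for $\xi_{x,0}$, and then set the padding variables to false. It maps long clauses to clauses of $\Psi$, and all other clauses of $F$ to *trivial* clauses, meaning true or tautological ones.

Consider a refutation of $F$ of length $s$, with short histories. An *embedding* of a line $C$ is a renaming $\tau$ with $\tau(H(C))\subseteq F$. The clauses $\tau(C)$, over all lines and all their embeddings, form a resolution refutation of $F$. Indeed, an embedding of a resolvent embeds both premises, and if $\tau$ embeds $C=\sigma(C_0)$, then $\tau\circ\sigma$ embeds $C_0$.

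We show that, for each line $C$, the clause $\rho(\tau(C))$ takes only $O(n)$ nontrivial values. Then $\Psi$ has a resolution refutation with weakening of length $O(ns)$, and the lemma follows.

Put $H=H(C)$. Unfolding the symmetry steps gives a resolution derivation of $C$ that uses exactly the clauses of $H$. In particular, $H$ is connected through shared variables. If $H$ has no long clause, then $\tau(H)$ lies in one row, and the bound is clear. So assume that $H$ has a long clause $L_0$, and fix one of the $O(n)$ possible images $\tau(L_0)$.

Partition the variables of $H$ into *pieces*. Two variables form one piece if they occur in a binary clause of $H$, and every other variable is a piece by itself. Each piece meets a long clause of $H$ and is mapped by $\tau$ into one row. Long clauses are negative, and the two literals of a binary clause have the same sign. So $\tau$ negates no variable of $H$.

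If long clauses $L,L'\in H$ meet a common piece, then $\tau(L')$ is the unique long clause of width $|L'|$ that shares a row with $\tau(L)$. By connectivity, the images of all long clauses of $H$ are determined.

Call a piece *shared* if it meets two different long clauses of $H$. Their images have exactly one row in common, and each has one literal in that row. So $\tau$ is determined on all shared pieces.

Any other piece $Q$ meets just one long clause, in a literal $\lambda_Q=\neg\xi_{x,a}$. Among the literals over $Q$, call $\neg\xi_{x,a}$ and $\xi_{x,1-a}$ *aligned*, and call their negations *opposed*. The map $\rho\circ\tau$ sends aligned literals to $\rho(\tau(\lambda_Q))$ and opposed literals to its negation. There are two cases.

- The piece $Q$ meets a unit clause of $H$. Then $\tau(Q)$ lies in a padding row, so $\rho(\tau(\lambda_Q))$ is false.
- The piece $Q$ meets no unit clause of $H$. Then every clause of $H$ meeting $Q$ contains an aligned literal of $Q$. The same holds for every clause of the unfolded derivation that depends on such a clause. For if the pivot is in $Q$, one premise contains it as an opposed literal, and the aligned literal of that premise survives. In particular, $C$ contains an aligned literal of $Q$.

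If $C$ contains an opposed literal of an unshared piece, then $\rho(\tau(C))$ is trivial in both cases. Otherwise the unshared pieces contribute exactly the literals $\rho(\tau(\lambda_Q))$, apart from false constants. The set of all $\tau(\lambda_Q)$ is determined, since it consists of the literals in the images of the long clauses that do not come from shared pieces. Hence $\tau(L_0)$ determines $\rho(\tau(C))$. ∎

### 5.2 The Global Rule

**Lemma 18.** *For every template $\mathbb A$ with at least two elements there is a template $\mathbb A'$, pp-constructible from $\mathbb A$, with the following property. Every unsatisfiable instance $I$ of $\mathrm{CSP}(\mathbb A)$ gives an unsatisfiable instance $I'$ of $\mathrm{CSP}(\mathbb A')$ of polynomial size, such that an SRC-I refutation of $F(I')$ of length $s$ yields a resolution refutation of $F(I)$ of length $O(s)$.*

*Proof.* Let $A=\{1,\dots,d\}$. Form $A'$ by taking $a+r+1$ copies of each $a\in A$, and let $\varphi:A'\to A$ be the natural map. The relations of $\mathbb A'$ are the preimages of those of $\mathbb A$, together with the kernel $\sim$ of $\varphi$. This template is homomorphically equivalent to $\mathbb A$ with equality added, so it is pp-constructible from $\mathbb A$.

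Let $I$ have variables $x_1,\dots,x_n$, where we may assume $n\ge2$. To obtain $I'$, replace each relation by its preimage and attach $i\cdot n$ new *pendant* variables to $x_i$ by constraints $\sim$.

Let $\sigma$ be a global symmetry of $F(I')$. The domain clauses are the widest clauses, so $\sigma$ permutes the rows and negates no variable. Call two rows adjacent if they meet a common clause. Pendant rows have degree $1$, and the row of $x_i$ has degree between $i\cdot n$ and $i\cdot n+n-1$. So $\sigma$ fixes the row of each $x_i$ and permutes its pendant rows.

In a constraint $\sim$, a value $u$ conflicts with exactly $|A'|-|\varphi^{-1}(\varphi(u))|$ values. This number determines $\varphi(u)$. Hence $\sigma$ preserves the $\varphi$-images of values.

Say that a value $u$ of a variable $y$ *falsifies* a clause $C$ *at $y$* if setting $\xi_{y,u}$ to true and the rest of its row to false satisfies no literal of $C$. Define a box $E(C)$ for $I$ as follows. Its side at $x_i$ contains $a$ if $x_i$ and each of its pendant variables have a value in $\varphi^{-1}(a)$ that falsifies $C$ there.

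Then $E(\sigma(C))=E(C)$ for every global symmetry $\sigma$, and the empty clause has box $D$. The box of an initial clause is empty or is refuted by (A).

Finally, let $C$ be a resolvent of $C_1$ and $C_2$, with pivot in the row of $x_i$ or of one of its pendant variables. For $a\in E(C)_{x_i}$, the witnessing value in that row falsifies one of the two pivot literals. Hence $E(C)[x_i{=}a]$ lies in $E(C_1)$ or in $E(C_2)$, which is an application of (B).

The boxes $E(C)$, paired with the set of all conflicts of $I$, therefore form a box derivation without (S). Lemma 7 turns it into the required resolution refutation. ∎

## References

1. N. H. Arai and A. Urquhart. Local symmetries in propositional logic. *TABLEAUX*, 2000.
2. A. Atserias and J. Ochremiak. Proof complexity meets algebra. *ACM Trans. Comput. Log.* 20(1), 2019.
3. L. Barto, J. Opršal and M. Pinsker. The wonderland of reflections. *Israel J. Math.* 223, 2018.
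4. A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS*, 2017.
5. A. Bulatov, P. Jeavons and A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34(3), 2005.
6. M. Furst, J. Hopcroft and E. Luks. Polynomial-time algorithms for permutation groups. *FOCS*, 1980.
7. N. Gaevoy. The power of small symmetries. *MFCS*, 2026. arXiv:2606.25895.
8. A. Gaysin. Proof complexity of universal algebra in a CSP dichotomy proof. arXiv:2403.06704, 2024.
9. A. Gaysin. Proof complexity of Mal'tsev CSP. arXiv:2508.00396, 2025.
10. B. Krishnamurthy. Short proofs for tricky formulas. *Acta Informatica* 22, 1985.
11. M. Maróti. Tree on top of Maltsev. Manuscript.
12. M. Maróti and R. McKenzie. Existence theorems for weakly symmetric operations. *Algebra Universalis* 59, 2008.
13. P. Schweitzer and C. Seebach. Resolution with symmetry rule applied to linear equations. *STACS*, 2021. arXiv:2101.05142.
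14. S. Szeider. The complexity of resolution with generalized symmetry rules. *Theory Comput. Syst.* 38(2), 2005.
15. A. Urquhart. Hard examples for resolution. *J. ACM* 34(1), 1987.
16. A. Urquhart. The symmetry rule in propositional logic. *Discrete Appl. Math.* 96–97, 1999.
17. D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5), 2020.
18. D. Zhuk. A simplified proof of the CSP Dichotomy Conjecture and XY-symmetric operations. arXiv:2404.01080, 2024.
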